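# A short proof of the equality of magnetization and edge current for interacting lattice fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampart, Moscolari, Teufel and Wessel proved that magnetization and edge current agree asymptotically for interacting lattice fermions whose Gibbs states are locally indistinguishable. We give a short proof under the same hypotheses. The magnetization is exactly the mean of the stream function of the equilibrium current, and the edge current is exactly its value at the centre of the sample. By Bloch's theorem this function is almost flat away from the boundary, so the result follows by averaging. The argument also gives the optimal finite-size error $O(1/L)$ whenever the decay function in the locality assumption has a finite first moment.

## 1 Introduction

We give a short, self-contained proof of the bulk-edge correspondence of Lampart, Moscolari, Teufel and Wessel [7]. Their theorem concerns lattice fermions at positive temperature in a constant magnetic field. It assumes finite-range interactions, a homogeneous bulk, and local indistinguishability of the Gibbs state, which holds for instance at high temperature [6]. It concludes that the magnetization $m_L$ of a box $\Lambda_L$ of side $2L+1$ is asymptotically equal to the current $I_L$ along its lower edge, and that this current flows close to the edge. The non-interacting case was treated earlier in [2].

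The proof in [7] first establishes a continuity equation for currents through the edges of the dual lattice. It then splits a weighted sum of these currents into five regions, estimates them by summation by parts and by current conservation along three families of contours, and optimizes the width of the regions.

We replace these steps by two exact identities. Let $\psi_L(z)$ be the equilibrium current through a vertical cut from the lower boundary up to $z$, and let $c_L$ be the centre of the box. Then

$$
m_L=\frac1{|\Lambda_L|}\sum_{z\in\Lambda_L}\psi_L(z),\qquad I_L=\psi_L(c_L). \tag{1}
$$

The increments of $\psi_L$ are expectations of local currents. By Bloch's theorem they are bounded by a summable function $\varepsilon(r)$ of the distance $r$ to the boundary. An increment at distance $r$ affects only a fraction $O((r+1)/L)$ of the terms in the mean, so

$$
|m_L-I_L|\le \frac{C}{L}\sum_{r<L}(r+1)\,\varepsilon(r)\longrightarrow0 .
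$$

This proves the main result of [7], Theorem I below, with a better error term. The complete argument occupies Sections 3.1–3.3. We also derive the thermodynamic limit (Theorem II) and its differentiability in the chemical potential (Theorem III). We do not revisit Theorem IV of [7], which concerns the pressure of KMS states. A sign in the statements of [7] has to be corrected, as explained in Remark 3.

We close with the origin of the ideas. The function $\psi_L$ is known in physics as the local magnetization or loop current. Nathan et al. [8] use it, with a lattice Ampère law, to argue that the magnetization of a localized Floquet droplet equals its boundary current. For non-interacting electrons with hopping of general range, it and its sum rule appear in the work of Daido [3] and Veiga et al. [9]. Pairing currents with antisymmetric kernels follows Kapustin and Spodyneiko [4], who build on Kitaev [5]. Our proof of Bloch's theorem is the line-averaging argument of [7], applied to the increments of $\psi_L$; see [1, 10] for other versions of that theorem. Sections 3.4 and 3.5 also adapt arguments from [7]. Our contribution is to show that (1) holds exactly for the currents of [7] and reduces their main theorem to an elementary average. No result from these works is used without proof.

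## 2 Mathematical framework and main results

### 2.1 The Hamiltonian

The setting is that of [7]. Let $\mathbb Z^2_+=\mathbb Z\times\mathbb N_0$ and $\Lambda_L=\{-L,\dots,L\}\times\{0,\dots,2L\}$. We write $\operatorname{dist}$ for the $\ell^1$-distance and $Q(z,\ell)=z+\{-\ell,\dots,\ell\}^2$. Each site $x$ carries $s$ fermionic modes $a_x=(a_{x,1},\dots,a_{x,s})$, with number operator $\mathcal N_x=a_x^*a_x$. The algebra of number-preserving operators supported in $X$ is $\mathcal A_X$.

For finite $\Lambda\subset\mathbb Z^2_+$ and a magnetic field $b\in\mathbb R$, set

$$
H_\Lambda=\sum_{x,y\in\Lambda}a_x^*\,T_b(x,y)\,a_y+\sum_{X\subset\Lambda}\Phi(X),
$$

$$
T_b(x,y)=e^{ib\alpha(x,y)}\,T(x,y),\qquad \alpha(x,y)=\tfrac12(x_2+y_2)(x_1-y_1).
$$

The magnetic translation $\tau_v$, $v\in\mathbb Z^2$, is the automorphism with $\tau_v(a_x^*)=e^{-ibv_2x_1}a^*_{x-v}$. We fix integers $D\ge R\ge1$ and assume the following.

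- **(H1)** The matrices $T(x,y)=T(y,x)^*$ and the self-adjoint operators $\Phi(X)\in\mathcal A_X$ are uniformly bounded and independent of $b$. They vanish if $\operatorname{dist}(x,y)>R$ or $\operatorname{diam}X>R$, respectively.
- **(H2)** For every $L$, the operator $\sum_{X\subset\Lambda_L}\Phi(X)$ commutes with each $\mathcal N_x$.
- **(H3)** $T=T^{\rm bulk}+T^{\rm edge}$ and $\Phi=\Phi^{\rm bulk}+\Phi^{\rm edge}$. The edge terms are supported in the strip $\mathbb Z\times\{0,\dots,D-1\}$. The matrix $T^{\rm bulk}(x,y)$ depends only on $x-y$, and $\tau_v(\Phi^{\rm bulk}(X))=\Phi^{\rm bulk}(X-v)$.

Fix $\beta>0$ and $\mu\in\mathbb R$. Let $\langle\cdot\rangle_\Lambda$ be the Gibbs state of $H_\Lambda-\mu\sum_{x\in\Lambda}\mathcal N_x$ at inverse temperature $\beta$, and $\mathcal Z_\Lambda$ its partition function. A subscript $L$ stands for $\Lambda_L$.

Since $\alpha(x,y)-v_2(x_1-y_1)=\alpha(x-v,y-v)$, the map $\tau_v$ shifts each bulk hopping term by $-v$. If $\Lambda$ and $\Lambda-v$ both lie above the edge strip, it follows that

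$$
\langle A\rangle_\Lambda=\langle\tau_v(A)\rangle_{\Lambda-v}\qquad(A\in\mathcal A_\Lambda). \tag{2}
$$

**Definition 1 (Local indistinguishability).** Let $\zeta\colon\mathbb N_0\to[0,\infty)$ be non-increasing with limit zero, and let $g\ge0$ be non-decreasing with $g((2R+1)^2+1)=1$. Local indistinguishability holds *in the bulk* with $\zeta$-decay if

$$
|\langle A\rangle_L-\langle A\rangle_\Lambda|\le\|A\|\,g(|X|)\,\zeta\big(\operatorname{dist}(X,\mathbb Z^2\setminus\Lambda)\big) \tag{3}
$$

for all $L$, all $X\subset\Lambda\subset\Lambda_L$ and all $A\in\mathcal A_X$. It holds *everywhere* if (3) is true with $\Lambda_L\setminus\Lambda$ in place of $\mathbb Z^2\setminus\Lambda$.

The second property implies the first. The observables to which we apply them involve at most $(2R+1)^2+1$ sites, so the factor $g$ can be dropped.

### 2.2 The edge current and the magnetization

For a real antisymmetric kernel $u$ on $\mathbb Z^2\times\mathbb Z^2$, define

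$$
J_L(u)=-i\sum_{x,y\in\Lambda_L}u(x,y)\,a_x^*\,T_b(x,y)\,a_y .
$$

For $f\colon\mathbb Z^2\to\mathbb R$, put $df(x,y)=f(x)-f(y)$. By (H2), $J_L(df)=i[H_L,\sum_{x\in\Lambda_L} f(x)\mathcal N_x]$. The Gibbs state commutes with $H_L$, so

$$
\langle J_L(df)\rangle_L=0 . \tag{4}
$$

This is the only form of current conservation we need.

The magnetization is $m_L=-\beta^{-1}|\Lambda_L|^{-1}\,\partial_b\ln\mathcal Z_L$. Duhamel's formula and cyclicity of the trace give

$$
|\Lambda_L|\,m_L=\langle\partial_bH_L\rangle_L=-\langle J_L(\alpha)\rangle_L . \tag{5}
$$

For $z\in\mathbb Z^2$, let $\sigma_z$ be the open vertical segment of length one with midpoint $z+(\frac12,0)$. It is the dual edge crossing the bond from $z$ to $z+\hat e_1$. With $\overline{xy}$ the straight segment from $x$ to $y$, set

$$
w_z(x,y)=\operatorname{sgn}(x_1-y_1)\cdot
\begin{cases}
1&\text{if }\overline{xy}\text{ meets }\sigma_z,\\
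\frac12&\text{if }\overline{xy}\text{ passes through an endpoint of }\sigma_z,\\
0&\text{otherwise.}
\end{cases}
$$

Then $J_L(w_z)$ is the particle current through $\sigma_z$. The *edge currents* are

$$
I_L^d=\sum_{n=0}^{d-1}\langle J_L(w_{(0,n)})\rangle_L\quad(1\le d\le L),\qquad I_L=I_L^L .
$$

The *stream function* is

$$
\psi_L(z)=\langle J_L(\chi_z)\rangle_L,\qquad \chi_z=\sum_{n<z_2}w_{(z_1,n)} .
$$

Dual edges below the box carry no current, so $I_L^d=\psi_L(0,d)$. In particular $I_L=\psi_L(c_L)$, where $c_L=(0,L)$ is the centre of $\Lambda_L$.

### 2.3 Main results

Throughout we assume (H1)–(H3). The constant $C$ depends only on $s$, $R$, $D$ and $\sup\|T(x,y)\|$.

**Theorem I.** *Assume local indistinguishability in the bulk with $\zeta\in\ell^1$. Then, for all $L\ge d\ge D+R$,*

$$
|m_L-I_L|\le\theta(L):=\frac CL\Big(1+\sum_{n=0}^{L}(n+1)\,\zeta(n)\Big) \tag{6}
$$

*and*

$$
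|I_L^d-I_L|\le C\sum_{n=d-D-R}^\infty\zeta(n). \tag{7}
$$

*Moreover $\theta(L)\to0$, and $\theta(L)=O(1/L)$ if $\sum_n n\,\zeta(n)<\infty$.*

**Remark 2 (Rate).** The error proved in [7] is a constant times

$$
\min_{D+R\le d\le L}\Big(\frac{d^2}L+\sum_{n\ge d-D-R}\zeta(n)\Big).
$$

Splitting the sum in (6) at $n=d$ shows that $\theta$ is at most a constant multiple of this. The bound of [7] is of order $(\ln L)^2/L$ for exponential $\zeta$, and of order $L^{-a/(a+2)}$ for $\zeta(n)\sim n^{-a-1}$ with $a>1$. In both cases (6) gives $O(1/L)$. Section 3.6 shows that this order is optimal.

**Remark 3 (Sign).** Our currents are oriented like the velocity $i[H,X]$, where $X$ is the position operator. Those of [7] are built from $i[X,H]$ and are exactly the negatives of ours. With that orientation the correct conclusion is $m_L+I_L\to0$. The minus sign occurs in an intermediate estimate in [7] but is lost in the final one. The example in Section 3.6 shows that it cannot be omitted.

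Suppose now that local indistinguishability holds everywhere, with decay $\zeta^{\rm edge}$. Taking $\Lambda=\Lambda_L\subset\Lambda_{L'}$ in Definition 1 shows that $\langle A\rangle_L$ is a Cauchy sequence for every local $A$. We call its limit $\langle A\rangle_\infty$. For fixed $n$, the operator $J_n:=J_L(w_{(0,n)})$ is independent of $L$ once $L$ is large. Put

$$
I^d=\sum_{n=0}^{d-1}\langle J_n\rangle_\infty=\lim_{L\to\infty}I_L^d .
$$

**Theorem II.** *Assume local indistinguishability in the bulk with $\zeta\in\ell^1$, and everywhere with some $\zeta^{\rm edge}$ tending to zero. Then $m=\lim_{L\to\infty}m_L$ and $I=\lim_{d\to\infty}I^d$ exist, and*

$$
m=I,\qquad |I^d-I|\le C\sum_{n=d-D-R}^\infty\zeta(n)\quad(d\ge D+R).
$$

*Two systems that satisfy these assumptions and differ only in their edge terms have the same $m$ and $I$.*

**Theorem III.** *Assume local indistinguishability everywhere for all $\mu$ in an open interval $M$, with a common decay function satisfying $\sum_n n^2\zeta(n)<\infty$. Then $m$ and $I$ are continuously differentiable on $M$, and $\partial_\mu m=\partial_\mu I$.*

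Local indistinguishability enters Theorem I only through the next proposition. The *depth* of $z\in\Lambda_L$ is $\delta_L(z)=L-|z-c_L|_\infty$. Let $C_J=3s(2R+1)^4\sup\|T(x,y)\|$, and define the non-increasing function

$$
\varepsilon(r)=
\begin{cases}
2C_J,& r<D+R,\\
2C_J\min\{1,\zeta(r-D-R)\},& r\ge D+R.
\end{cases}
$$

**Proposition 4 (Bloch's theorem).** *Assume local indistinguishability in the bulk with $\zeta$-decay. Then, for all $z\in\Lambda_L$ and $e\in\{-\hat e_1,\hat e_2\}$,*

$$
|\psi_L(z+e)-\psi_L(z)|\le\varepsilon(\delta_L(z)).
$$

## 3 Proofs

### 3.1 The stream function

Write $[x,y]\subset\mathbb R^2$ for the closed axis-parallel rectangle with opposite corners $x$ and $y$.

**Lemma 5.**

(a) *$\psi_L$ vanishes outside $\Lambda_L$.*

(b) *$m_L=|\Lambda_L|^{-1}\sum_{z\in\Lambda_L}\psi_L(z)$.*

(c) *For $z\in\mathbb Z^2$ and $e\in\{-\hat e_1,\hat e_2\}$,*

$$
\psi_L(z+e)-\psi_L(z)=\langle J_L(u_{e,z})\rangle_L .
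$$

*Here $u_{e,z}(x,y)$ depends only on $e$, $x-z$ and $y-z$, is bounded by $3$, and vanishes unless $z\in[x,y]$.*

*Proof.* A rectangle with integer corners that meets the closure of $\sigma_z$ contains $z$. Hence

$$
w_z(x,y)=0\quad\text{unless }z\in[x,y]. \tag{8}
$$

The kernel $\chi_z$ records the signed crossing of the ray pointing down from $z+(\frac12,-\frac12)$, with weight $\frac12$ at its tip. So $|\chi_z|\le1$. If $h_k$ is the indicator function of $\{p\in\mathbb Z^2:p_1>k\}$, then

$$
\chi_z(x,y)=
\begin{cases}
0&\text{if }x_2,y_2\ge z_2\text{ or }h_{z_1}(x)=h_{z_1}(y),\\
dh_{z_1}(x,y)&\text{if }x_2,y_2<z_2 .
\end{cases} \tag{9}
$$

(a) For $z\notin\Lambda_L$, (9) shows that the restriction of $\chi_z$ to $\Lambda_L\times\Lambda_L$ is either $0$ or $dh_{z_1}$. Apply (4).

(b) Fix $x,y\in\Lambda_L$. The segment $\overline{xy}$ crosses $|x_1-y_1|$ vertical lines of the dual lattice, so $\sum_zw_z(x,y)=x_1-y_1$. Point reflection in its midpoint preserves the segment and permutes the dual edges, sending height $z_2$ to $x_2+y_2-z_2$. The weights therefore have mean height $\frac12(x_2+y_2)$, that is, $\sum_z z_2\,w_z(x,y)=\alpha(x,y)$. By (8), only $z\in\Lambda_L$ contribute to these sums. Thus

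$$
\sum_{z\in\Lambda_L}\chi_z(x,y)=\sum_{z\in\Lambda_L}(2L-z_2)\,w_z(x,y)=2L(x_1-y_1)-\alpha(x,y).
$$

The first term on the right is $df(x,y)$ for $f(x)=2Lx_1$. Now (4) and (5) give (b).

(c) For $e=\hat e_2$, take $u_{e,z}=w_z$ and use (8). For $e=-\hat e_1$, let $S=\{(z_1,n):n<z_2\}$ and take

$$
u_{e,z}=\chi_{z-\hat e_1}-\chi_z-d\mathbf 1_S .
$$

By (4), the last term does not change the expectation. If $z\notin[x,y]$, then $x$ and $y$ are both strictly to the left of, to the right of, above, or below $z$. In the first three cases all three terms vanish. In the fourth they cancel by (9), because $h_{z_1-1}-h_{z_1}=\mathbf 1_S$ below height $z_2$. ∎

### 3.2 Bloch's theorem

*Proof of Proposition 4.* By Lemma 5(c) and (H1), $J_L(u_{e,z})$ is supported in $Q(z,R)$. Since $\|a_x^*T_b(x,y)a_y\|\le s\|T(x,y)\|$, its norm is at most $C_J$. So every increment of $\psi_L$ is bounded by $C_J$.

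Fix $e$ and $r\ge D+R$. Whenever $\delta_L(z)\ge r$, the square $Q=Q(z,r-D)$ contains $Q(z,R)$, lies in $\Lambda_L$, and avoids the edge strip. By (2), the number $\gamma=\langle J_L(u_{e,z})\rangle_Q$ depends on neither $z$ nor $L$. By (3),

$$
|\psi_L(z+e)-\psi_L(z)-\gamma|\le C_J\,\zeta(r-D-R)\qquad\text{if }\delta_L(z)\ge r. \tag{10}
$$

Consider the increments at $z=c_L+te$ for $t=-L-1,\dots,L$, where $L\ge r$. They sum to zero by Lemma 5(a). All but $2r+1$ of them satisfy (10), and the rest are bounded by $C_J$. Dividing by $2L$ and letting $L\to\infty$ gives $|\gamma|\le C_J\,\zeta(r-D-R)$. Insert this in (10) and choose $r=\delta_L(z)$. ∎

### 3.3 Proof of Theorem I

Every pair of neighbouring sites has the form $\{z,z+e\}$ with $e\in\{-\hat e_1,\hat e_2\}$. By Proposition 4, a step between sites of depth at least $r$ therefore changes $\psi_L$ by at most $\varepsilon(r)$. From a site of depth $r<L$, at most two such steps lead to depth $r+1$: move each coordinate that is at distance $L-r$ from the centre one unit inwards. The only site of depth $L$ is $c_L$, so

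$$
|\psi_L(z)-\psi_L(c_L)|\le2\sum_{r=\delta_L(z)}^{L-1}\varepsilon(r).
$$

Average over $z\in\Lambda_L$. At most $4(r+1)(2L+1)$ sites have depth at most $r$, so Lemma 5(b) gives

$$
|m_L-I_L|\le\frac8{2L+1}\sum_{r=0}^{L-1}(r+1)\,\varepsilon(r).
$$

This proves (6). Since $(n+1)/L\le2$ for $n\le L$ and $\zeta\in\ell^1$, dominated convergence gives $\theta(L)\to0$.

Finally, $\delta_L(0,n)=n$ for $0\le n\le L$. Hence

$$
|I_L^d-I_L|=|\psi_L(0,d)-\psi_L(0,L)|\le t(d):=\sum_{r\ge d}\varepsilon(r), \tag{11}
$$

which proves (7). ∎

### 3.4 Proof of Theorem II

We have $I_L^d\to I^d$ for each $d$, and $t(d)\to0$. By (11), $\limsup I_L-\liminf I_L\le2t(d)$ for every $d$. So $I_L$ converges to some $I$, and $|I^d-I|\le t(d)$. By (6), also $m_L\to I$.

To compare two choices of edge terms, we read the current at the upper edge. Since $\psi_L(0,2L+1)=0$,

$$
I_L=-\sum_{n=L}^{2L}\langle J_L(w_{(0,n)})\rangle_L .
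$$

By Proposition 4, the terms with $n\le2L-d$ contribute at most $t(d)$. For large $L$, the remaining $d$ observables are the same in both systems. So is the Gibbs state on $\Lambda=\Lambda_L\cap\{x_2\ge D\}$. The distance from these observables to $\Lambda_L\setminus\Lambda$ tends to infinity. Local indistinguishability everywhere thus shows that the difference of their expectations in the two systems tends to zero.

Marking the second system with a tilde, we obtain $|I-\tilde I|\le t(d)+\tilde t(d)$. Let $d\to\infty$. ∎

**Remark 6.** As in [7], one may add $L$-dependent terms in a frame of width $D$ along the other three sides, subject to (H1) and (H2) uniformly in $L$. The proof of Theorem I is unchanged, because it uses (H3) only on squares that avoid the frame. In Theorem II one obtains $\langle\cdot\rangle_\infty$ by comparison with $\Lambda=\Lambda_{\lfloor L/2\rfloor}$. This also shows that the limits do not depend on the added terms.

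### 3.5 Proof of Theorem III

By Theorem II, $m=I=\sum_{n\ge0}j_n(\mu)$ with $j_n=\langle J_n\rangle_\infty$. It suffices to show that each $j_n$ is $C^1$ and that the derivatives have a summable bound, uniform on $M$.

Put $z=(0,n)$ and write $|y|$ for $|y|_\infty$. For large $L$,

$$
\partial_\mu\langle J_n\rangle_L=\beta\sum_{y\in\mathbb Z^2}\kappa_L(n,y),\qquad
\kappa_L(n,y)=\langle J_n\mathcal N_{z+y}\rangle_L-\langle J_n\rangle_L\langle\mathcal N_{z+y}\rangle_L ,
$$

where $\kappa_L(n,y)=0$ if $z+y\notin\Lambda_L$. If each of the three expectations changes by at most $\eta$ times the norm of its observable, the covariance changes by at most $C'\eta$, with $C'=3sC_J$.

For $|y|>4R$, put $\ell=\lfloor|y|/4\rfloor$ and $\Lambda=\Lambda_L\cap\big(Q(z,R+\ell)\cup Q(z+y,\ell)\big)$. The two squares are more than $R$ apart. The Gibbs state on $\Lambda$ therefore factorizes, and its covariance is zero. Hence

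$$
|\kappa_L(n,y)|\le C'\zeta(\lfloor|y|/4\rfloor)\qquad(|y|>4R). \tag{12}
$$

This bound is summable in $y$, and each $\kappa_L(n,y)$ converges uniformly on $M$ to a limit $\kappa(n,y)$. So $j_n$ is $C^1$, with $j_n'=\beta\sum_y\kappa(n,y)$.

Now let $k\ge n\ge8D$. For $|y|\le n/2$, compare $\kappa(n,y)$ and $\kappa(k,y)$ with the covariances in the squares $Q((0,n),n-D)$ and $Q((0,k),n-D)$, respectively. The latter two agree by (2), and the observables are at distance at least $n/4$ from the complements of the squares. For $|y|>n/2$, use (12). In both cases

$$
|\kappa(n,y)-\kappa(k,y)|\le2C'\zeta\big(\lfloor\max\{n,|y|\}/8\rfloor\big).
$$

Summing over $y$ gives $|j_n'-j_k'|\le\xi(n)$, where $\xi(n)$ is $\beta$ times the sum of the right-hand side. There are $O(r^2)$ pairs $(n,y)$ with $\max\{n,|y|\}=r$, so $\sum_n\xi(n)<\infty$.

In particular, $j_k'$ converges uniformly on $M$. Its limit is zero because $j_k\to0$. Thus $|j_n'|\le\xi(n)$ for $n\ge8D$, as required. ∎

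### 3.6 A solvable example

Take $s=4$, $R=D=1$, $\Phi=0$ and no edge terms. In each plaquette, form a ring from mode 1 at the lower left corner, mode 2 at the lower right, mode 3 at the upper right and mode 4 at the upper left. Let $T$ have amplitude one along the bonds of each ring and vanish otherwise.

Every mode belongs to exactly one ring, so the Gibbs states are products over rings. Local indistinguishability holds everywhere with $g=1$, with $\zeta(n)=2$ for $n\le2$ and $\zeta(n)=0$ otherwise.

Rings cut by the boundary reduce to single bonds or single modes. They carry no current, and their spectra do not depend on $b$. Let $\Omega(b)=-\beta^{-1}\ln\mathcal Z_{\rm ring}$ for a complete ring, and let $j$ be its counterclockwise current. If its horizontal bonds have heights $n$ and $n+1$, the computation in (5) gives

$$
\Omega'(b)=-\big(nj-(n+1)j\big)=j .
$$

There are $(2L)^2$ complete rings. The cut defining $I_L$ crosses only the lower bond of the ring in which it ends, and the contributions of the other rings cancel. Therefore

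$$
m_L=\frac{(2L)^2}{(2L+1)^2}\,\Omega'(b),\qquad I_L=\Omega'(b).
$$

The one-particle energies of a ring are $\pm2\cos(b/4)$ and $\pm2\sin(b/4)$. At $\mu=0$ this gives

$$
\mathcal Z_{\rm ring}=16\cosh^2\!\big(\beta\cos\tfrac b4\big)\cosh^2\!\big(\beta\sin\tfrac b4\big).
$$

The values at $b=0$ and $b=\pi$ differ, since $\cosh^2(\beta/\sqrt2)>\cosh\beta$. So $\Omega'(b)\ne0$ for some $b$. For this $b$, the difference $I_L-m_L$ is exactly of order $1/L$, while $I_L+m_L$ does not tend to zero. This proves the claims on the rate and the sign in Remarks 2 and 3.
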